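\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Gg}{\mathcal{G}(n,m,d_1,d_2)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Spectral gap in random bipartite biregular graphs via the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brito, Dumitriu and Harris that random bipartite biregular graphs are almost Ramanujan. An exact average over permutations and the inequality of arithmetic and geometric means show that the coefficients of the normalized non-backtracking characteristic polynomial have polynomially bounded second moments, uniformly in the size of the graph. Together with the mean and variance of the number of cycles of a fixed length, this rules out outliers. The proof needs no long walks, tangles or polynomial interpolation. It controls both edges of the adjacency spectrum, shows that the biadjacency matrix has full rank when the degrees differ, and gives Friedman's theorem as a special case.
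\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A sparse graph is a good expander when its nontrivial eigenvalues are small, and the easiest way to obtain one is to choose it at random. The survey of \citet*{hoory2006} describes the many uses of such graphs. For a $d$-regular graph, the best possible asymptotic bound on the nontrivial eigenvalues is $2\sqrt{d-1}$. \citet*{alon1986} conjectured that almost all $d$-regular graphs come within $o(1)$ of this bound, and \citet*{friedman2008} proved it. Later proofs were found by \citet*{bordenave2020} and by \citet*{chen2026}, and \citet*{huang2024} determined the fluctuations of the extreme eigenvalues.

\subsection{Bipartite biregular model}

Fix integers $d_1\ge d_2\ge 2$, and let $n\to\infty$ with $nd_1=md_2=:N$. We write $G\sim\Gg$ when $G$ is uniform among the simple bipartite graphs with parts $V_1,V_2$ of sizes $n,m$ in which all vertices of $V_i$ have degree $d_i$. Such a graph has $N$ edges, and its adjacency matrix is
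\[
A=\begin{pmatrix}0&X\\ X^*&0\end{pmatrix}
\]
with $X$ of size $n\times m$. Let $\sqrt{d_1d_2}=\xi_1\ge\xi_2\ge\dots\ge\xi_n\ge0$ be the singular values of $X$. The spectrum of $A$ consists of the numbers $\pm\xi_i$ and $m-n$ further zeros.

\citet*{feng1996} and \citet*{li1996} showed that $\xi_2\ge\sqrt{d_1-1}+\sqrt{d_2-1}-o(1)$ for all such graphs. \citet*{brito2022} proved that for $G\sim\Gg$, with high probability,
\begin{equation}\label{eq:bulk}
\sqrt{d_1-1}-\sqrt{d_2-1}-o(1)\le\xi_n\le\xi_2\le\sqrt{d_1-1}+\sqrt{d_2-1}+o(1).
\end{equation}
They deduced this from a bound on the second eigenvalue of the non-backtracking matrix. We give a new proof of both statements.

\subsection{Traces versus determinants}

The proof of \citet*{brito2022}, like that of \citet*{bordenave2020}, estimates traces of powers whose exponent grows with $n$. Rare dense subgraphs, called tangles, spoil these expectations. They have to be removed by a decomposition of the matrix, after which the remaining walks are encoded and counted.

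The simplest approach to theorems of this kind that we know of is the polynomial method of \citet*{chen2026}. It was developed for independent random permutations and has been carried to related models by \citet*{barbieri2026} and \citet*{bowen2026}. It first shows that expected traces are rational functions of $1/n$ of controlled degree. It then bounds these functions by interpolation and the Markov brothers' inequality, passes to smooth test functions through Chebyshev expansions, and locates the support of the Schwartz distribution that gives the first-order term.

We use a determinant in place of traces. An outlier $\mu$ of a matrix $M$ adds $\mu^k$ to $\Tr M^k$, but it only contributes the bounded factor $1-\mu z$ to $\det(I-zM)$. Tangles therefore do no harm to the second moment of the determinant. We bound that moment directly, and the bound comes down to an explicit inequality in eight variables at a single vertex (Lemma~\ref{lem:vertex}). The other tools are the Cauchy--Binet formula, Cauchy's estimate, Stirling's formula and the maximum principle. Unlike the polynomial method, our argument as written gives no rate of convergence; none is asserted in the theorems that we reprove.

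The plan of combining a second moment bound for $\det(I-zM)$ with traces of fixed powers is due to \citet*{bcg2022}, who treated matrices with independent entries. It was applied to sparse directed graphs by \citet*{coste2023} and to regular digraphs by \citet*{clz2024}; the latter is the closest earlier work. In those models most products of two minors have mean zero, because the entries are independent or because the columns can be permuted separately from the rows. An undirected graph has neither property, and the second moment bound for it (Proposition~\ref{prop:coeff}) is the new step here. Anticommuting variables are a standard way to keep track of signs in determinants \citep*{berezin1966}. First moments of characteristic polynomials were computed by averaging over permutations in \citet*{mss2018}.

\subsection{Structure of the paper}

Section~\ref{sec:B} introduces the non-backtracking matrix, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} recalls the configuration model and counts its short cycles. The main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:friedman} applies it to regular graphs. Apart from textbook facts, we quote only the Ihara--Bass formula and the fact that the configuration model is simple with probability bounded away from zero.

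\section{Non-backtracking matrix $B$}\label{sec:B}

The non-backtracking matrix $B$ is indexed by the $2N$ oriented edges of $G$. Its entry $B_{ef}$ is $1$ if $f$ starts where $e$ ends and is not the reversal of $e$, and is $0$ otherwise. For $i=1,2$, define a symmetric matrix $K_i$, indexed by the $N$ unoriented edges, by
\[
(K_i)_{ef}=\begin{cases}(d_i-1)^{-1/2},&\text{if $e\ne f$ have the same endpoint in $V_i$};\\ 0,&\text{otherwise.}\end{cases}
\]
Put
\[
M=K_1K_2,\qquad \rho=\sqrt{(d_1-1)(d_2-1)}.
\]
Listing first the edges oriented towards $V_2$, we have
\begin{equation}\label{eq:BM}
B=\begin{pmatrix}0&\sqrt{d_2-1}\,K_2\\ \sqrt{d_1-1}\,K_1&0\end{pmatrix},
\qquad\text{so}\qquad \det(I-uB)=\det(I-\rho u^2M).
\end{equation}
Since $M\1=\rho\1$, we may list the eigenvalues of $M$, with algebraic multiplicity, as $\mu_1=\rho,\mu_2,\dots,\mu_N$. The eigenvalues of $B$ are then $\pm\sqrt{\rho\mu_i}$. Let $|\lambda_2(B)|$ be the largest modulus left after one copy of each of the trivial eigenvalues $\pm\rho$ is removed. Thus
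\begin{equation}\label{eq:lambda2}
|\lambda_2(B)|^2=\rho\,\max_{i\ge2}|\mu_i|.
\end{equation}

\subsection{Connecting the spectra of $A$ and $B$}

The Ihara--Bass formula \citep*{bass1992} states that, for a finite graph $(V,E)$ with diagonal degree matrix $D$,
\[
\det(I-uB)=(1-u^2)^{|E|-|V|}\det\bigl(I-uA+u^2(D-I)\bigr).
\]

\begin{lemma}\label{lem:AB}
For $2\le i\le n$ we have $\bigl|\xi_i^2-(d_1-1)-(d_2-1)\bigr|\le2|\lambda_2(B)|^2$.
\end{lemma}

\begin{proof}
Put $\theta_i=(\xi_i^2-d_1-d_2+2)/\rho$. Take a Schur complement in the Ihara--Bass formula and substitute $z=\rho u^2$. By \eqref{eq:BM},
\[
\prod_{j=1}^N(1-\mu_jz)=\Bigl(1-\frac z\rho\Bigr)^{N-n-m}\Bigl(1+\frac{(d_2-1)z}{\rho}\Bigr)^{m-n}\prod_{i=1}^n(1-\theta_iz+z^2).
\]
Both exponents are nonnegative, and the factor with $i=1$ is $(1-\rho z)(1-z/\rho)$. For $i\ge2$, therefore, $1-\theta_iz+z^2$ divides $\prod_{j\ge2}(1-\mu_jz)$, so $\theta_i$ is the sum of two of $\mu_2,\dots,\mu_N$. Now use \eqref{eq:lambda2}.
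\end{proof}

\section{Main result}\label{sec:main}

The following are the two main theorems of \citet*{brito2022}.

\begin{theorem}\label{thm:B}
Let $G\sim\Gg$. There is a sequence $\epsilon_n\to0$ such that
\[
\P\Bigl[\,|\lambda_2(B)|>\bigl((d_1-1)(d_2-1)\bigr)^{1/4}+\epsilon_n\Bigr]\to0\qquad\text{as }n\to\infty.
\]
\end{theorem}

\begin{theorem}[Spectral gap]\label{thm:A}
Let $G\sim\Gg$. There is a sequence $\epsilon_n'\to0$ such that, with probability tending to one:
\begin{enumerate}[(i)]
\item the second largest eigenvalue of $A$ is at most $\sqrt{d_1-1}+\sqrt{d_2-1}+\epsilon_n'$;
\item the smallest positive eigenvalue of $A$ is at least $\sqrt{d_1-1}-\sqrt{d_2-1}-\epsilon_n'$;
\item if $d_1\ne d_2$, then $X$ has rank $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption $d_2\ge2$ only excludes disjoint unions of stars. For these $B$ is nilpotent, so Theorem~\ref{thm:B} is trivial, while (i) fails.
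\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B} and Lemma~\ref{lem:AB}, with probability tending to one all of $\xi_2^2,\dots,\xi_n^2$ lie within $2\rho+o(1)$ of $(d_1-1)+(d_2-1)$. This is \eqref{eq:bulk}, which gives (i) and (ii). If $d_1\ne d_2$, it also gives $\xi_n>0$ for large $n$, which is (iii).
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{The configuration model}\label{sec:config}

Give each vertex of $V_i$ a set of $d_i$ half edges. On each side, number the half edges from $1$ to $N$ so that those at any one vertex form a \emph{block} of consecutive integers. Choose a uniform permutation $\pi$ of $[N]$, and join half edge $j$ on the side of $V_2$ to half edge $\pi(j)$ on the side of $V_1$. The resulting multigraph is simple with probability bounded away from zero as $n\to\infty$ (see \citet*{janson2014}), and conditionally on being simple it has law $\Gg$. It is therefore enough to prove Theorem~\ref{thm:B} in this model, where the definitions of Section~\ref{sec:B} still make sense. We work in it from now on.

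Name each edge by its half edge at $V_1$. For $d\in\{d_1,d_2\}$, let $L_d$ be the $N\times N$ block diagonal matrix whose blocks all equal $(J_d-I_d)/\sqrt{d-1}$, where $J_d$ is the $d\times d$ matrix of ones. Then
\begin{equation}\label{eq:KL}
K_1=L_{d_1},\qquad (K_2)_{\pi(i)\pi(j)}=(L_{d_2})_{ij}.
\end{equation}

\subsection{Short cycles}

We need traces only for fixed exponents. The computation is the classical one of \citet*{bollobas1980} and \citet*{wormald1981}.

\begin{lemma}\label{lem:cycles}
For each fixed $k\ge1$, we have $\limsup_{n\to\infty}\E|\Tr M^k-\rho^k|\le2k$.
\end{lemma}

\begin{proof}
The number $\rho^k\Tr M^k$ counts the closed walks of length $2k$ that start in $V_2$ and never use the same edge twice in succession, cyclically. The edges of such a walk form a connected multigraph of minimum degree at least two. Either this is a cycle of length $2j$ with $j\mid k$ (a double edge if $j=1$), or it has more edges than vertices.

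Write $(N)_r=N(N-1)\cdots(N-r+1)$. Any $r$ prescribed disjoint pairs of half edges, one from each side, are all joined with probability $1/(N)_r$. So a fixed multigraph $H$ has $O(N^{|V(H)|-|E(H)|})$ copies in expectation, and the expected number of walks of the second kind is $O(1/N)$. The number of walks of the first kind is $\sum_{j\mid k}Z_j$, where $Z_j$ is $2j$ times the number of cycles of length $2j$. Choosing the vertices of a cycle in order, and then two half edges at each, gives
\[
\E Z_j=\frac{(n)_j\,(m)_j\,\bigl(d_1(d_1-1)\,d_2(d_2-1)\bigr)^j}{(N)_{2j}}\longrightarrow\rho^{2j}.
\]
In $\E Z_k^2$, pairs of equal cycles contribute $2k\,\E Z_k$. Vertex-disjoint pairs contribute $\rho^{4k}+o(1)$, by the same count. All other pairs contribute $O(1/N)$, since their union has more edges than vertices. Hence $\E(Z_k-\rho^{2k})^2\to2k\rho^{2k}$. Every proper divisor of $k$ is at most $k/2$, so
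\[
\limsup_{n\to\infty}\E\bigl|\rho^k\Tr M^k-\rho^{2k}\bigr|\le\sqrt{2k}\,\rho^k+\tfrac k2\,\rho^k\le2k\rho^k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proof}

\subsection{Outline}

Write
\[
\det(I-zM)=\sum_{k=0}^N(-1)^kc_kz^k.
\]
Throughout this section, $C$ denotes a constant that depends only on $d_1$ and $d_2$ and may change from line to line. The key estimate is the following.

\begin{proposition}\label{prop:coeff}
For all $N$ and all $1\le k\le N$, we have $\E c_k^2\le Ck^{11}$.
\end{proposition}

In Sections~\ref{sec:inner} and~\ref{sec:average} we write $c_k^2$ as the inner product of a fixed vector with a randomly permuted one, and compute its mean exactly. The answer involves coefficients of a high power of one polynomial $F$, which describes a single vertex. We bound $F$ in Section~\ref{sec:vertex} and deduce the proposition in Section~\ref{sec:coeff}. The proposition keeps $\det(I-zM)$ bounded in probability on every disk of radius less than one. In Section~\ref{sec:end} we combine this with Lemma~\ref{lem:cycles} to exclude nontrivial zeros from these disks.

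\subsection{Determinants as inner products}\label{sec:inner}

Let $\Lambda$ be the real exterior algebra on four anticommuting generators $\alpha,\beta,\gamma,\delta$. We call its sixteen monomials $1,\alpha,\dots,\alpha\beta\gamma\delta$, with factors in alphabetical order, \emph{letters}. Eight letters have even degree and eight have odd degree. We give $\Lambda$ the inner product in which the letters are orthonormal.

Let $\Lambda_N$ be the exterior algebra on the $4N$ generators $\alpha_i,\beta_i,\gamma_i,\delta_i$, $i\in[N]$. For $y\in\Lambda$, let $y_i$ be its copy at site $i$. A \emph{word} $\sigma$ assigns a letter $\sigma(i)$ to each site. The monomials
\[
v_\sigma=\sigma(1)_1\,\sigma(2)_2\cdots\sigma(N)_N
\]
form a basis of $\Lambda_N$, which we declare orthonormal. Recall that even elements commute with everything, while odd elements anticommute with each other.

For a real $N\times N$ matrix $K$, put
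\[
\Omega(K)=\exp\Bigl(\sum_{i,j}K_{ij}\alpha_i\beta_j\Bigr)\exp\Bigl(\sum_{i,j}K_{ij}\gamma_i\delta_j\Bigr).
\]
The first factor expands as
\[
\prod_i\Bigl(1+\alpha_i\sum_jK_{ij}\beta_j\Bigr)=\sum_{k}\sum_{|S|=|T|=k}\det(K_{S,T})\,\alpha_{i_1}\beta_{j_1}\cdots\alpha_{i_k}\beta_{j_k},
\]
where $S=\{i_1<\dots<i_k\}$ and $T=\{j_1<\dots<j_k\}$, and the second factor expands in the same way. Let $\Omega_k(K)$ be the part of $\Omega(K)$ that has degree $k$ in each of the four families of generators. The coefficient $c_k$ is the sum of the principal $k\times k$ minors of $K_1K_2$. Since $K_2$ is symmetric, the Cauchy--Binet formula gives
\begin{equation}\label{eq:inner}
c_k^2=\Bigl(\sum_{|S|=|T|=k}\det\bigl((K_1)_{S,T}\bigr)\det\bigl((K_2)_{S,T}\bigr)\Bigr)^2=\bigl\langle\Omega_k(K_1),\Omega_k(K_2)\bigr\rangle.
\end{equation}

\subsection{Expectation over the matching}\label{sec:average}

\begin{definition}
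The \emph{content} of a word is the vector $\kappa=(\kappa_s)$, where $\kappa_s$ is the number of occurrences of the letter $s$. A content is \emph{admissible} if $\kappa_s\le1$ for every odd letter $s$. Let $\mathcal K_k$ be the set of admissible contents in which each of the four generators occurs $k$ times in total.
\end{definition}

There are $\binom N\kappa=N!/\prod_s\kappa_s!$ words of content $\kappa$. Fix an ordering of the eight odd letters. For a word $\sigma$ of admissible content, let $\sgn\sigma$ be the sign of the permutation that sorts its odd letters into this order. For admissible $\kappa$, define
\[
W_d(\kappa)=\sum_{\sigma\text{ of content }\kappa}\sgn\sigma\,\bigl\langle\Omega(L_d),v_\sigma\bigr\rangle.
\]

\begin{lemma}\label{lem:average}
We have $\displaystyle\E c_k^2=\sum_{\kappa\in\mathcal K_k}\binom N\kappa^{-1}W_{d_1}(\kappa)\,W_{d_2}(\kappa)$.
\end{lemma}

\begin{proof}
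Let $\pi$ act on $\Lambda_N$ as the algebra automorphism with $y_i\mapsto y_{\pi(i)}$. By \eqref{eq:KL}, $\Omega_k(K_2)=\pi\,\Omega_k(L_{d_2})$.

If $\sigma$ has the same odd letter at two sites, then the transposition of these sites sends $v_\sigma$ to $-v_\sigma$, so $\E[\pi v_\sigma]=0$. Suppose instead that $\sigma$ has admissible content $\kappa$. Then $\tilde v_\sigma=(\sgn\sigma)v_\sigma$ is the product of the factors of $v_\sigma$ with the odd ones taken in the fixed order of letters, whatever their sites. Hence $\pi\tilde v_\sigma=\tilde v_{\sigma\circ\pi^{-1}}$, and $\sigma\circ\pi^{-1}$ is uniform among the words of content $\kappa$. Expanding $\Omega_k(L_{d_2})$ in monomials, we get
\[
\E\,\Omega_k(K_2)=\sum_{\kappa\in\mathcal K_k}W_{d_2}(\kappa)\binom N\kappa^{-1}\sum_{\sigma\text{ of content }\kappa}\tilde v_\sigma.
\]
Take the inner product with $\Omega_k(L_{d_1})$ and use \eqref{eq:inner}.
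\end{proof}

\subsection{The bound at one vertex}\label{sec:vertex}

Let $d\ge2$ and $t=(d-1)^{-1/2}$. One block of $L_d$ gives the element
\[
\omega=\Omega\bigl(t(J_d-I_d)\bigr)=\sum_\tau\omega(\tau)\,v_\tau\in\Lambda_d,
\]
where $\tau$ runs over the words of length $d$. For a vector $x=(x_s)\in\C^8$ indexed by the even letters, define
\[
F(x)=\sum_{\tau\text{ with even letters only}}\omega(\tau)\prod_{i=1}^dx_{\tau(i)}.
\]

\begin{lemma}\label{lem:vertex}
We have $|F(x)|\le\|x\|^d$, where $\|x\|$ is the Euclidean norm.
\end{lemma}

\begin{proof}
In $\Lambda$, put
\[
\phi=1-t\alpha\beta,\qquad \psi=\frac{\phi}{d}+t\alpha\beta=\frac{1+(d-1)t\alpha\beta}{d},
\]
and define $\phi',\psi'$ in the same way from $\gamma\delta$. Because $(d-1)t^2=1$,
\begin{equation}\label{eq:orth}
\langle\phi,\psi\rangle=0,\qquad\|\phi\|^2=\frac d{d-1},\qquad\|\psi\|^2=\frac1d.
\end{equation}
The element $\sum_{i,j}\alpha_i\beta_j=(\sum_i\alpha_i)(\sum_j\beta_j)$ has square zero. Also $\alpha\phi=\alpha$ and $\beta\phi=\beta$. The first factor of $\omega$ is therefore
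\begin{equation}\label{eq:star}
\exp\Bigl(t\sum_{i\ne j}\alpha_i\beta_j\Bigr)=\Bigl(1+t\sum_{i,j}\alpha_i\beta_j\Bigr)\prod_l\phi_l
=\sum_i\psi_i\prod_{l\ne i}\phi_l+t\sum_{i\ne j}\alpha_i\beta_j\prod_{l\ne i,j}\phi_l.
\end{equation}
The second factor has the same form, with $\gamma,\delta,\phi',\psi'$ in place of $\alpha,\beta,\phi,\psi$.

Extend $s\mapsto x_s$ to a linear functional $x(\cdot)$ on the even part of $\Lambda$, and put $p=x(\phi\phi')$. To find $F(x)$, we multiply the two factors, discard the terms that are odd at some site, and apply $x(\cdot)$ at every site. Four kinds of terms survive. From the two first sums in \eqref{eq:star}, there are $d$ terms with $\psi$ and $\psi'$ at the same site, and $d(d-1)$ terms with them at different sites. From the two second sums, there are $d(d-1)$ terms containing $\alpha_i\beta_j\gamma_j\delta_i=(\alpha\delta)_i(\beta\gamma)_j$, and $d(d-1)$ terms containing $\alpha_i\beta_j\gamma_i\delta_j=-(\alpha\gamma)_i(\beta\delta)_j$. Using $(d-1)t^2=1$ again, we obtain $F(x)=p^{d-2}Q$, where
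\[
Q=d\Bigl[\,p\,x(\psi\psi')+(d-1)\,x(\psi\phi')\,x(\phi\psi')+x_{\alpha\delta}x_{\beta\gamma}-x_{\alpha\gamma}x_{\beta\delta}\Bigr].
\]
By \eqref{eq:orth}, the elements $\phi\phi',\psi\psi',\psi\phi',\phi\psi',\alpha\delta,\beta\gamma,\alpha\gamma,\beta\delta$ form an orthogonal basis of the even part of $\Lambda$. Parseval's identity gives $\|x\|^2=(d-1)^2|p|^2/d^2+\Sigma$, where
\[
\Sigma=d^2|x(\psi\psi')|^2+(d-1)\bigl(|x(\psi\phi')|^2+|x(\phi\psi')|^2\bigr)+|x_{\alpha\delta}|^2+|x_{\beta\gamma}|^2+|x_{\alpha\gamma}|^2+|x_{\beta\delta}|^2.
\]
Apply $2|ab|\le|a|^2+|b|^2$ to the four products in $Q$, writing the first as $(p/d)\cdot d\,x(\psi\psi')$. This yields
\[
2|Q|\le d\Bigl(\frac{|p|^2}{d^2}+\Sigma\Bigr)=d\|x\|^2-(d-2)|p|^2.
\]
Finally, the inequality of arithmetic and geometric means, for $d-2$ copies of $|p|^2$ and two copies of $|Q|$, gives
\[
|F(x)|^2=|p|^{2(d-2)}|Q|^2\le\Bigl(\frac{(d-2)|p|^2+2|Q|}{d}\Bigr)^d\le\|x\|^{2d}.\qedhere
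\]
\end{proof}

\begin{remark}
The Ramanujan threshold enters through \eqref{eq:orth}: the elements $\phi$ and $\psi$ are orthogonal exactly when $(d-1)t^2=1$.
\end{remark}

\subsection{Bounding the coefficients}\label{sec:coeff}

We use the convention $0^0=1$.

\begin{lemma}\label{lem:W}
For $d\in\{d_1,d_2\}$, $k\ge1$ and $\kappa\in\mathcal K_k$, we have $W_d(\kappa)^2\le Ck^{7/2}\binom N\kappa$.
\end{lemma}

\begin{proof}
The element $\Omega(L_d)$ is the product of one copy of $\omega$ for each block $b$. The blocks are intervals, so $\langle\Omega(L_d),v_\sigma\rangle=\prod_b\omega(\sigma|_b)$. Let $j\le8$ be the number of odd letters present in $\kappa$. Then $W_d(\kappa)$ is the coefficient of $\prod_{s\text{ even}}x_s^{\kappa_s}$ in the polynomial
\[
P(x)=\sum_\sigma\sgn\sigma\,\prod_b\omega(\sigma|_b)\prod_{i:\,\sigma(i)\text{ even}}x_{\sigma(i)},
\]
where $\sigma$ runs over the words that contain each of these $j$ odd letters once and no other odd letter.

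Let $\|x\|\le1$, and call a block \emph{marked} if it contains an odd letter. Since $\omega$ is even, every marked block in a nonzero term contains at least two odd letters. So there are at most $j/2\le4$ marked blocks, and they can be chosen and filled with letters in at most $CN^{j/2}$ ways. Each such choice determines $\sgn\sigma$, and the marked blocks contribute a factor of modulus at most $C$. Summing over the letters in any unmarked block gives a factor $F(x)$, which has modulus at most $1$ by Lemma~\ref{lem:vertex}. Hence
\[
|P(x)|\le CN^{j/2}\qquad\text{for }\|x\|\le1.
\]
The torus on which $|x_s|^2=\kappa_s/N$ for all even $s$ lies in the unit ball. Cauchy's estimate on this torus gives
\[
W_d(\kappa)^2\le CN^j\prod_{s\text{ even}}\frac{N^{\kappa_s}}{\kappa_s^{\kappa_s}}=\frac{CN^N}{\prod_s\kappa_s^{\kappa_s}}=C\binom N\kappa\frac{\prod_sh(\kappa_s)}{h(N)},
\qquad\text{where } h(r)=\frac{r!\,\ee^r}{r^r}.
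\]
The sequence $h$ is increasing, and $h(r)\le\ee\sqrt r$ for $r\ge1$ by Stirling's bound. So the factor of the letter $1$ is at most $h(N)$. Each of the other fifteen letters occurs at most $k$ times, and the eight odd ones occur at most once. Their factors thus have product at most $\ee^{15}k^{7/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coeff}]
By Lemma~\ref{lem:W}, each term of the sum in Lemma~\ref{lem:average} is at most $Ck^{7/2}$. A content is determined by the multiplicities of the fifteen letters other than $1$, so there are at most $2^8(k+1)^7$ terms.
\end{proof}

\subsection{Proof of the main result, Theorem~\ref{thm:B}}\label{sec:end}

If $d_1=d_2=2$, then $B$ is a permutation matrix and there is nothing to prove. So assume $\rho>1$. Fix $0<r<1$, and choose $R$ with $\max(r,1/\rho)<R<1$. Put $q_k=\Tr M^k-\rho^k=\sum_{i\ge2}\mu_i^k$ and
\[
g(z)=\prod_{i\ge2}(1-\mu_iz)=\frac{\det(I-zM)}{1-\rho z}.
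\]
Near the origin, $g(z)=\exp\bigl(-\sum_{k\ge1}q_kz^k/k\bigr)$. For a fixed integer $\ell\ge1$, the entire function
\[
\Phi(z)=g(z)\exp\Bigl(\sum_{k=1}^\ell\frac{q_kz^k}{k}\Bigr)-1
\]
therefore vanishes to order at least $\ell$ at $0$. On the circle $|z|=R$ we have $|\Phi|\le Y\ee^{Y'}+1\le\ee^{Y+Y'}$, where
\[
Y=\frac1{\rho R-1}\sum_{k=0}^N|c_k|R^k,\qquad Y'=\sum_{k=1}^\ell\frac{|q_k|R^k}{k}.
\]
By Proposition~\ref{prop:coeff} and Lemma~\ref{lem:cycles},
\[
\limsup_{n\to\infty}\E[Y+Y']\le\frac{1}{\rho R-1}\Bigl(1+C\sum_{k\ge1}k^{6}R^k\Bigr)+\frac{2}{1-R}=:C_R<\infty,
\]
and $C_R$ does not depend on $\ell$.

Suppose that $|\mu_i|\ge1/r$ for some $i\ge2$. Then $\Phi(1/\mu_i)=-1$, and the maximum principle for $\Phi(z)/z^\ell$ gives $1\le(r/R)^\ell\ee^{Y+Y'}$. That is, $Y+Y'\ge\ell\log(R/r)$. By Markov's inequality,
\[
\limsup_{n\to\infty}\P\Bigl[\max_{i\ge2}|\mu_i|\ge\frac1r\Bigr]\le\frac{C_R}{\ell\log(R/r)}.
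\]
Since $\ell$ is arbitrary, the left side is zero. This holds for every $r<1$, so it still holds for a sequence $r_n$ that tends to $1$ slowly enough. By \eqref{eq:lambda2}, $|\lambda_2(B)|\le\sqrt{\rho/r_n}=\sqrt\rho+o(1)$ with probability tending to one. Conditioning on the graph being simple completes the proof. \qed

\section{Application: Random regular graphs}\label{sec:friedman}

The case $d_2=2$ recovers the theorem of \citet*{friedman2008} for the uniform model.

\begin{corollary}
Fix $d\ge3$, and let $G'$ be a uniform simple $d$-regular graph on $n$ vertices, with $nd$ even. With probability tending to one, all adjacency eigenvalues of $G'$ other than the largest have modulus at most $2\sqrt{d-1}+o(1)$.
\end{corollary}

\begin{proof}
Take the configuration model with $(d_1,d_2)=(d,2)$, and replace each vertex of $V_2$ and its two edges by a single edge. This pairs the half edges at $V_1$ uniformly at random. The multigraph obtained is simple with probability bounded away from zero, and conditionally on this event it has the law of $G'$ \citep*{bollobas1980}. On this event its adjacency matrix is $XX^*-dI$, with eigenvalues $\xi_i^2-d$. By Lemma~\ref{lem:AB} and the bound of Section~\ref{sec:end}, with probability tending to one we have $|\xi_i^2-d|\le2\sqrt{d-1}+o(1)$ for all $i\ge2$.
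\end{proof}

\appendix
\section{List of symbols}

\begin{tabular}{cp{0.78\textwidth}}
$N$, $\rho$ & number of edges, and $\sqrt{(d_1-1)(d_2-1)}$\\
$A$, $X$, $\xi_i$ & adjacency matrix, its off-diagonal block, and the singular values of $X$\\
$B$ & non-backtracking matrix\\
$M$, $\mu_i$ & normalized two-step matrix $K_1K_2$, and its eigenvalues\\
$c_k$ & coefficient of $(-z)^k$ in $\det(I-zM)$\\
$L_d$ & block diagonal matrix with blocks $(J_d-I_d)/\sqrt{d-1}$\\
$\Omega(K)$ & element of $\Lambda_N$ whose coefficients are, up to sign, products of two minors of $K$\\
$\sigma$, $\kappa$ & a word and its content\\
$W_d(\kappa)$ & signed sum of the coefficients of $\Omega(L_d)$ over words of content $\kappa$\\
$\omega$, $F$ & the factor of $\Omega(L_d)$ at one vertex, and its generating polynomial
\end{tabular}

\end{document}
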